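# Interacting pulses in nonlinear lattices: validity up to the dispersive time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannoulis justified the amplitude equations for resonantly interacting pulses of size $\varepsilon$ in a $d$-dimensional lattice for times $O(\varepsilon^{-1})$. We remove the dimensional restriction from his theorem and admit initial errors of order one in $\ell^2$. Our main result extends the description to times $O(\varepsilon^{-2})$, with uniform error $O(\varepsilon^2)$, under geometric conditions on the group velocities. It allows unstable quadratic resonances, which every three-wave interaction contains, and needs no analyticity. The original amplitude equations are then valid for all $t=o(\varepsilon^{-2})$, and in general no longer.

## 1. Setting and known results

Let $\Gamma\subset\mathbb R^d$ be a Bravais lattice with dual torus $\mathbb T_\Gamma$. As in [G], we consider
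$$\ddot x_\gamma=\mathcal F(x)_\gamma:=\sum_{\alpha\in\Gamma}V_\alpha'(x_{\gamma+\alpha}-x_\gamma)-W'(x_\gamma),\tag{1}$$
where $V_\alpha(x)=V_{-\alpha}(-x)$ and $V_\alpha(0)=W(0)=0$. The Taylor series of $V_\alpha'$ and $W'$ are $\sum_{n\ge1}a_{n,\alpha}x^n$ and $\sum_{n\ge1}b_nx^n$. We assume
$$\Omega^2(\xi):=b_1+\sum_\alpha a_{1,\alpha}(1-\cos\xi\cdot\alpha)>0\quad\text{on }\mathbb T_\Gamma,$$
and take $\Omega>0$. Except in Theorem A(a), we also assume

**(P)** The potentials are smooth, and $\sum_\alpha\langle\alpha\rangle^k\|V_\alpha\|_{C^k[-1,1]}<\infty$ for every $k$.

Here $\langle z\rangle=(1+|z|^2)^{1/2}$. Write $\vec x=(x,\dot x)$, $\operatorname{Res}X=\ddot X-\mathcal F(X)$, and
$$c(\xi_1,\dots,\xi_n)=\sum_\alpha a_{n,\alpha}\prod_{k=1}^n(e^{i\xi_k\cdot\alpha}-1)-b_n .$$
Since $a_{2,-\alpha}=-a_{2,\alpha}$,
$$c(-\theta,\xi+\theta)=\overline{c(\theta,\xi)}.\tag{2}$$

For $\zeta=(\xi,\lambda)\in\mathbb T_\Gamma\times\mathbb R$, put $E_\zeta=e^{i(\lambda t+\xi\cdot\gamma)}$ and $\Delta(\zeta)=\Omega^2(\xi)-\lambda^2$. The set $\mathcal C=\{\Delta=0\}$ has two sheets $\lambda=\sigma\Omega(\xi)$, $\sigma=\pm$. The group velocity on $\mathcal C$ is $v(\zeta)=-\sigma\nabla\Omega(\xi)=v(-\zeta)$.

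Fix distinct *pulses* $\zeta_j=(\theta_j,\omega_j)\in\mathcal C$ with $\omega_j>0$, for $1\le j\le\nu$. Set
$$\zeta_{-j}=-\zeta_j,\quad \mathcal N=\{\pm1,\dots,\pm\nu\},\quad E_j=E_{\zeta_j},\quad v_j=v(\zeta_j).$$
The pulses are *$N$-closed* if every sum of at most $N$ of the $\zeta_j$, $j\in\mathcal N$, that lies in $\mathcal C$ is again one of them.

Let $\tau=\varepsilon t$, $y=\varepsilon\gamma$ and $y_j=y-v_j\tau$. The first approximation is $X_1=\varepsilon\sum_{j\in\mathcal N}A_j(\tau,y)E_j$, where $A_{-j}=\overline{A_j}$ and
$$2i\omega_j(\partial_\tau+v_j\cdot\nabla)A_j=\sum_{\zeta_p+\zeta_q=\zeta_j}c(\theta_p,\theta_q)A_pA_q.\tag{3}$$
For $N$-closed pulses, [G, §2] constructs higher approximations $X_2,\dots,X_N$, with $\operatorname{Res}X_N=O(\varepsilon^{N+1})$.

**The theorem of Giannoulis** [G, Theorem 3.6]. Let the pulses be $N$-closed, with $N>1+d/2$, and let $1<\beta\le N-d/2$. If the amplitudes are sufficiently regular on $[0,\tau_0]$, then an initial bound $\|\vec x-\vec X_{N-1}\|_{\ell^2}=O(\varepsilon^\beta)$ persists for $t\le\tau_0/\varepsilon$.

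**Other results.** For PDEs on this time scale, dimension-free estimates are known through profile spaces [JMR] and Wiener algebras [BF, CL]. On the scale $\varepsilon^{-2}$, with quadratic nonlinearities, the results known to us are of three kinds.

1. Normal forms justify nonlinear Schrödinger (NLS) equations when quadratic resonances are absent or the coupling vanishes on them. See [Kal], [GM, SUW] for chains, and [LMS] for several pulses. This hypothesis excludes three-wave interactions with nonzero coupling.
2. Schneider [S] allows *stable* resonances for one pulse in one dimension. With unstable resonances and periodic boundary conditions, the approximation can fail [S, SSZ].
3. Resonances can be handled for analytic data that leave the resonant modes exponentially small [DHSZ].

None of these follows a resonant three-wave interaction up to times of order $\varepsilon^{-2}$.

## 2. New results

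### The hyperbolic time scale

**Theorem A.** *Let the pulses be $N$-closed, $N\ge2$. Assume one of the following.*

*(a) $N>d/2$, and the potentials and amplitudes have the finite regularity of [G, Theorem 3.6], with the $C^3$ norms of the $V_\alpha$ near $0$ summable.*

*(b) $d$ is arbitrary, (P) holds, and the amplitudes of $X_N$ lie in $C^\infty([0,\tau_0];H^\infty(\mathbb R^d))$.*

*Then there are $\varepsilon_0,\eta_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $\eta:=\|\vec x(0)-\vec X_{N-1}(0)\|_{\ell^2}\le\eta_0$, the solution of (1) exists for $0\le t\le\tau_0/\varepsilon$, and*
$$\|\vec x-\vec X_{N-1}\|_{\ell^2}\le C(\eta+\varepsilon^{N-d/2}).$$
*In case (b), also $\|\vec x-\vec X_{N-1}\|_{\ell^\infty}\le C(\eta+\varepsilon^N)$.*

Thus $\beta>1$ is unnecessary, and 2-closedness justifies (3) in every dimension. Some bound on $\eta$ is needed: for $V_\alpha=0$ and $W'(x)=x-x^2$, displacing one particle by $2$ causes blow-up in time $O(1)$.

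### The dispersive time scale

For $1\le j\le\nu$, a *$j$-chain* is a maximal progression $\zeta^n=\zeta^0+n\zeta_j$, $0\le n\le n_*$, contained in $\mathcal C$, with $n_*\ge1$. Such progressions are finite because $\omega_j>0$. Their union is the compact resonant set
$$\mathcal R_j=\mathcal C\cap\big((\mathcal C+\zeta_j)\cup(\mathcal C-\zeta_j)\big).$$
Our standing hypotheses are:

- **(H1)** The pulses are 2-closed, $v_1,\dots,v_\nu$ are distinct, and $3\zeta_j\notin\mathcal C$.
- **(H2)** $v(\zeta)\ne v_j$ for all $\zeta\in\mathcal R_j$. In particular, $2\zeta_j\notin\mathcal C$.
- **(H3)** The solution of (3) is global, and $\sup_{\tau\ge0,\,y}\langle y_j\rangle^{2d+2}|\partial_y^\beta A_j|<\infty$ for every multi-index $\beta$.

The classical nonresonance condition $\mathcal R_j=\emptyset$ forbids solutions of one equation in $d$ unknowns. Condition (H2) only forbids solutions of $d+1$ equations in $d$ unknowns. Hypothesis (H3) concerns (3) alone, and Proposition D verifies it in several cases.

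Under these hypotheses the outgoing profiles $B_j^+(z)=\lim_{\tau\to\infty}A_j(\tau,z+v_j\tau)$ exist (see §4). Let $B_j(T,z)$ solve
$$2i\omega_j\partial_TB_j=\omega_j\nabla\cdot\Omega''(\theta_j)\nabla B_j+\mu_j|B_j|^2B_j,\qquad B_j(0)=B_j^+,\tag{4}$$
$$\mu_j=\frac{2|c(\theta_j,\theta_j)|^2}{\Delta(2\zeta_j)}+\frac{4b_2^2}{b_1}+3c(\theta_j,\theta_j,-\theta_j).$$
Fix any interval $[0,T_0]$ on which these solutions exist in $H^\infty$. With $B_{-j}=\overline{B_j}$, our approximation is
$$Y=\varepsilon\sum_{j\in\mathcal N}A_j^\varepsilon E_j,\qquad A_j^\varepsilon=A_j(\tau,y)+B_j(\varepsilon\tau,y_j)-B_j^+(y_j).$$

Call a $j$-chain *stable* if it lies in one sheet of $\mathcal C$. Call it *convective* if $v_j$ is not in the convex hull of the $v(\zeta^n)$. For $l\ne j$, write $l\to j$ if $v_j$ lies on the segment $[v_l,v(\zeta)]$ for some $\zeta\in\mathcal R_l\cap\mathcal R_j$. This means that a resonant wave leaving pulse $l$ can catch pulse $j$.

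We need **one** of the following two conditions.

- **(S)** $\langle z\rangle^2|B_j(T,z)|\le\delta_0$ for all $j$, $z$ and $T\le T_0$. The constant $\delta_0>0$, fixed in §5, depends only on the potentials and the $\zeta_j$.
- **(L)** Every chain is stable or convective, and the relation $\to$ has no directed cycle. The envelopes may have any size.

The admissible initial data are real and of the form
$$\vec x(0)=\vec X_1(0)+\varepsilon^2\sum_{\theta\in\Theta}\vec P_\theta(\varepsilon\gamma)e^{i\theta\cdot\gamma}+\vec p.\tag{5}$$
Here $\Theta\subset\mathbb T_\Gamma$ is any fixed finite set, the $\vec P_\theta$ range over a fixed bounded subset of $H^\infty$, and $\vec p\in\ell^2\times\ell^2$. So resonant modes may be excited initially. Let $G$ be the group generated by $\Theta$ and the $\theta_j$.

**Theorem B (main theorem).** *Let $d\ge1$. Assume (H1)–(H3), and (S) or (L). There are $T_1\in(0,T_0]$ and $\varepsilon_0,\eta_0,C>0$ with the following property. For $\varepsilon\le\varepsilon_0$ and all data (5) with $\|\vec p\|_{\ell^2}\le\eta_0\varepsilon^2$, the solution of (1) exists for $0\le t\le T_1/\varepsilon^2$, and*
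$$\|\vec x-\vec Y\|_{\ell^\infty}+\varepsilon^{d/2}\|\vec x-\vec Y\|_{\ell^2}\le C\varepsilon^2.\tag{6}$$
*One can take $T_1=T_0$ if, in addition,*

**(N)** *$v(\zeta)\ne v(\zeta')$ whenever $\zeta,\zeta',\zeta+\zeta'\in\mathcal C$ have wave vectors in $G$.*

For $\nu=1$, this is an NLS approximation theorem in the presence of unstable resonances.

**Corollary.** *On the same interval, (6) holds with $X_1$ in place of $Y$ and with right side $C(\varepsilon^2+\varepsilon^3t)$. So (3) is valid for all $t=o(\varepsilon^{-2})$. If $B_j(T)\ne B_j^+$ for some $j$ and $T\le T_1$, then $\|\vec x-\vec X_1\|_{\ell^\infty}\ge c\varepsilon$ at $t=T/\varepsilon^2$, for some $c>0$ and all small $\varepsilon$.*

The alternative "(S) or (L)" cannot be dropped.

**Theorem C.** *Let $d=\nu=1$, and assume (H1) and (H2). Let $\zeta'=(\theta',\omega')$ and $\zeta''=(\theta'',\omega'')$ satisfy $\zeta'+\zeta''=\zeta_1$. Suppose $\{-\zeta',\zeta''\}$ is a chain that is neither stable nor convective. Let $A_1(0,y)=a\operatorname{sech}y$, where*
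$$2a\,|c(\theta',\theta'')|>\big(\omega'\omega''\,|v(\zeta')-v_1|\,|v(\zeta'')-v_1|\big)^{1/2}.$$
*Then, whenever $\varepsilon t_\varepsilon\to\infty$, there are data (5) with $\vec p=0$ for which no bound (6) with $C$ independent of $\varepsilon$ holds on $[0,t_\varepsilon]$.*

**Proposition D.**

*(i) Assume (H1) and (H2). If there is no relation $\zeta_p+\zeta_q=\zeta_j$, then (H3) holds for all Schwartz data. In general, given $T_0$, both (H3) and (S) hold for all sufficiently small Schwartz data.*

*(ii) Among the nearest-neighbour lattices of [G, §4.4] there are resonant triads $\zeta_1+\zeta_2=\zeta_3$ satisfying (H1), (H2), (L) and, with $\Theta=\emptyset$, (N). For these triads, (H3) holds for all $C_c^\infty$ envelopes, of any size. Hence (6) holds up to $T_0/\varepsilon^2$ for every $T_0$.*

*(iii) The situation of Theorem C also occurs in that family.*

**Origin of the methods.** Theorem A combines the relative energy method [Da] with profile spaces [JMR]. The main new step is Proposition 4. It draws on Kato smoothing [Kat], exponential escape weights [Do], and the propagation estimates of scattering theory [Gr]. The distinction between convective and absolute parametric instability comes from physics; see [KRB]. To our knowledge, the suggestion that different group velocities might save localized pulses goes back to [S]. Section 6.2 uses the idea of space-time resonances [GMS].

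## 3. Relative energy, profiles, and Theorem A

**Lemma 1.** *Assume that the $C^3$ norms of the potentials near $0$ are summable. Let $X\in C^2([0,\tau_0/\varepsilon];\ell^2)$ satisfy $\|\vec X\|_{\ell^\infty}\le M\varepsilon$. Suppose that $\varepsilon$ and*
$$\eta'=\|\vec x(0)-\vec X(0)\|_{\ell^2}+\int_0^{\tau_0/\varepsilon}\|\operatorname{Res}X\|_{\ell^2}\,dt$$
*are small in terms of $M$ and $\tau_0$. Then $x$ exists on this interval, and $\|\vec x-\vec X\|_{\ell^2}\le C\eta'$.*

*Proof.* We have $\mathcal F=-\mathcal U'$, where
$$\mathcal U(x)=\sum_\gamma\Big(\tfrac12\sum_\alpha V_\alpha(x_{\gamma+\alpha}-x_\gamma)+W(x_\gamma)\Big).$$
For $r=x-X$, set
$$\mathcal E=\tfrac12\|\dot r\|_{\ell^2}^2+\mathcal U(X+r)-\mathcal U(X)-\langle\mathcal U'(X),r\rangle .$$
Since $\|\mathcal U''(x)-\mathcal U''(0)\|_{\ell^2\to\ell^2}\le C\|x\|_{\ell^\infty}$ and $\Omega>0$, we have $\mathcal E\simeq\|\vec r\|_{\ell^2}^2$ as long as $\|r\|_{\ell^2}$ stays below a fixed constant. Differentiation gives
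$$\dot{\mathcal E}=-\langle\operatorname{Res}X,\dot r\rangle+\langle\mathcal U'(X+r)-\mathcal U'(X)-\mathcal U''(X)r,\dot X\rangle .$$
The expression paired with $\dot X$ has $\ell^1$ norm at most $C\|r\|_{\ell^2}^2$. Hence $\dot{\mathcal E}\le C\varepsilon\mathcal E+C\|\operatorname{Res}X\|_{\ell^2}\mathcal E^{1/2}$. Gronwall's inequality and a continuity argument finish the proof. ∎

**Profiles.** Let $G\subset\mathbb T_\Gamma$ be a finitely generated group containing the $\theta_j$. Its dual $\widehat G$ is the product of a torus and a finite group. Each $\theta\in G$ defines a character $e_\theta$ of $\widehat G$. There is a homomorphism $\iota:\Gamma\to\widehat G$ with $e_\theta(\iota\gamma)=e^{i\theta\cdot\gamma}$.

For functions on $\mathbb X=\mathbb R^d\times\widehat G$, put
$$T_\alpha U(y,\phi)=U(y+\varepsilon\alpha,\phi+\iota\alpha),\qquad (U|_\Gamma)_\gamma=U(\varepsilon\gamma,\iota\gamma).$$
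On $\mathbb X$, we read $E_{(\theta,\lambda)}$ as $e^{i\lambda t}e_\theta$ and define $\mathcal F(U)=\sum_\alpha V_\alpha'(T_\alpha U-U)-W'(U)$. If $\ddot U=\mathcal F(U)$, then $U|_\Gamma$ solves (1).

Write $\|\cdot\|_k$ for the norm of $H^k(\mathbb X)$, and fix an integer $s>2+\frac12\dim\mathbb X$. A unit cube contains $O(\varepsilon^{-d})$ points of $\varepsilon\Gamma$. Sobolev's inequality on each cube therefore gives
$$\|U|_\Gamma\|_{\ell^\infty}+\varepsilon^{d/2}\|U|_\Gamma\|_{\ell^2}\le C\|U\|_s.\tag{7}$$

The $T_\alpha$ are isometries. By (P) and the Moser estimates, $\mathcal F$ is smooth near $0$ in the real spaces $H^{s-1}$ and $H^s$, uniformly in $\varepsilon$. Its Taylor terms are
$$\mathcal F_n(U_1,\dots,U_n)=\sum_\alpha a_{n,\alpha}\prod_k(T_\alpha-1)U_k-b_n\prod_kU_k.$$
For smooth $f(\xi)=\sum_\alpha\hat f_\alpha e^{i\xi\cdot\alpha}$, define $f(D)=\sum_\alpha\hat f_\alpha T_\alpha$. This is a Fourier multiplier, and $f(D)E_j=E_jf(D+\theta_j)$. In particular, $\mathcal F_1=-\Omega^2(D)$. We use the same notation on $\ell^2(\Gamma)$, where $T_\alpha$ is the shift and $y=\varepsilon\gamma$.

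**Proof of Theorem A.** In case (a), [G, Lemma 3.3] gives $\|\operatorname{Res}X_N\|_{\ell^2}\le C\varepsilon^{N+1-d/2}$. The regularity of the amplitudes also gives $\|\vec X_N\|_{\ell^\infty}\le C\varepsilon$ and $\|\vec X_N-\vec X_{N-1}\|_{\ell^2}\le C\varepsilon^{N-d/2}$. Apply Lemma 1 with $X=X_N$.

In case (b), note that the construction of $X_N$ uses only Taylor's formula and the identities
$$E_\zeta E_{\zeta'}=E_{\zeta+\zeta'},\qquad T_\alpha(AE_\zeta)=A(\cdot+\varepsilon\alpha)e^{i\xi\cdot\alpha}E_\zeta.$$
These hold on $\mathbb X$, so $\|\operatorname{Res}X_N\|_s\le C\varepsilon^{N+1}$. The linear flow is uniformly bounded on $H^s\times H^s$. The nonlinearity has Lipschitz constant $O(\varepsilon)$ on balls of radius $O(\varepsilon)$.

By Gronwall's inequality, the profile solution $U$ with data $\vec X_{N-1}(0)$ stays within $O(\varepsilon^N)$ of $\vec X_N$, and hence of $\vec X_{N-1}$, for $t\le\tau_0/\varepsilon$. Now use (7), and apply Lemma 1 with $X=U|_\Gamma$, whose residual is zero. ∎

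We will also need a small symbolic calculus. For operators, $O(\varepsilon^n)$ refers to the operator norm on $\ell^2(\Gamma)$ or $H^k(\mathbb X)$.

**Lemma 2.** *Let $a(y)$ be bounded with all its derivatives. Then*
$$f(D)a=af(D)-i\varepsilon\nabla a\cdot(\nabla f)(D)+O(\varepsilon^2).\tag{8}$$
*If moreover $a\ge0$, $u=\chi(D)u'$, and $f$ is real and positive on $\operatorname{supp}\chi$, then in $L^2(\mathbb X)$ or $\ell^2(\Gamma)$,*
$$\operatorname{Re}\langle af(D)u,u\rangle\ge-C\varepsilon\|u\|^2.\tag{9}$$

*Proof.* We have $[f(D),a]=\sum_\alpha\hat f_\alpha(a(y+\varepsilon\alpha)-a(y))T_\alpha$, which gives (8). It also shows that $[f(D),q]=O(\varepsilon)$ on $L^2$ and $\ell^2$ for every Lipschitz function $q$.

For (9), change $f$ outside $\operatorname{supp}\chi$ so that it is positive everywhere. The function $q=\sqrt a$ is Lipschitz, because $|\nabla a|^2\le2\|a''\|_\infty a$. Hence $\langle af(D)u,u\rangle=\langle f(D)qu,qu\rangle+O(\varepsilon)\|u\|^2$. ∎

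## 4. The long-time approximation

Assume (H1)–(H3). For $|p|\ne|q|$ we have $y_p-y_q=(v_q-v_p)\tau$ with $v_p\ne v_q$. So, for every $j$,
$$\langle\tau\rangle+\langle y_j\rangle\le C\max(\langle y_p\rangle,\langle y_q\rangle).\tag{10}$$
In each term of (3), the indices $|p|,|q|,|j|$ are distinct, since $0\notin\mathcal C$ and $2\zeta_l\notin\mathcal C$ for all $l$. By (3) and (10), all $(\tau,y)$-derivatives of $A_j$ obey the bound in (H3).

Inequality (10) also gives a *separation estimate*. If $|p|\ne|q|$, and two functions are $O(\langle y_p\rangle^{-d-2})$ and $O(\langle y_q\rangle^{-d-2})$ with all derivatives, then their product is $O(\langle\tau\rangle^{-3})$ in every $H^k$.

Integrating (3) now shows that $B_j^+$ exists and that
$$A_j-B_j^+(y_j)=O(\langle\tau\rangle^{-2})\quad\text{in every }H^k,\tag{11}$$
together with all $\tau$-derivatives.

By (H3), $\langle z\rangle^{d+2}\partial^\beta B_j^+\in L^2$ for all $\beta$. Equation (4) is locally well posed in $H^\infty$. It preserves these weighted bounds, by the energy estimate for $\langle z\rangle^n\partial^\beta B_j$ and induction on $n$. Thus $B_j$ and all its derivatives are $O(\langle z\rangle^{-d-2})$ on $[0,T_0]$. For $\tau\le T_0/\varepsilon$ it follows that
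$$|\partial_{\tau,y}^\beta A_j^\varepsilon|\le C_\beta\langle y_j\rangle^{-d-2},\qquad|\partial_y^\beta(A_j^\varepsilon-A_j)|\le C_\beta\,\varepsilon\tau\langle y_j\rangle^{-d-2}.\tag{12}$$

**Lemma 3.** *There is a real profile $\Psi$ such that, for $t\le T_0/\varepsilon^2$,*
$$\|\vec\Psi-\vec Y\|_s\le C\varepsilon^2,\qquad\|\operatorname{Res}\Psi\|_s\le C\varepsilon^3(\varepsilon+\langle\tau\rangle^{-2}).$$
*In particular, $\int_0^{T_0/\varepsilon^2}\|\operatorname{Res}\Psi\|_s\,dt\le C\varepsilon^2$.*

*Proof.* All remainders are measured in $H^s$. For $\zeta=(\theta,\lambda)$, Taylor's formula gives
$$(\partial_t^2+\Omega^2(D))(AE_\zeta)=E_\zeta\Big[\Delta(\zeta)+i\varepsilon\big(2\lambda\partial_\tau-\nabla\Omega^2(\theta)\cdot\nabla\big)+\varepsilon^2\big(\partial_\tau^2-\tfrac12\nabla\cdot(\Omega^2)''(\theta)\nabla\big)\Big]A+O(\varepsilon^3).$$
Set
$$\Psi_2=\sum_{\zeta_p+\zeta_q\notin\mathcal C}\frac{c(\theta_p,\theta_q)}{\Delta(\zeta_p+\zeta_q)}A_p^\varepsilon A_q^\varepsilon E_pE_q.$$
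By 2-closedness,
$$\operatorname{Res}(Y+\varepsilon^2\Psi_2)=\varepsilon^2\sum_{j\in\mathcal N}\varrho_jE_j+\varepsilon^3\mathcal P+O(\varepsilon^4).$$
Here $\varrho_j$ is the left side minus the right side of (3), evaluated at $A^\varepsilon$. The term $\mathcal P$ is a finite linear combination of products of one, two or three factors $(\partial_{\tau,y}^\beta A_p^\varepsilon)E_p$.

By (12) and the separation estimate,
$$\varrho_j=2i\omega_j\varepsilon\,\partial_TB_j+O(\varepsilon\langle\tau\rangle^{-2}).$$
In $\mathcal P$, replace $A_p^\varepsilon$ by $B_p(\varepsilon\tau,y_p)$, replace $\partial_\tau$ on this factor by $-v_p\cdot\nabla$, and discard all products involving two different pulses. By (11) and separation, this costs $O(\varepsilon+\langle\tau\rangle^{-2})$.

What remains is $\sum_{j=1}^\nu\sum_{|n|\le3}\mathcal P_{j,n}E_j^n$, where each $\mathcal P_{j,n}$ is a differential polynomial in $B_j$ and $\overline{B_j}$. Only the linear and cubic terms contribute to $n=1$. Using $\frac12(\Omega^2)''=\Omega\Omega''+\nabla\Omega\otimes\nabla\Omega$, identity (2), and $c(0,\theta)=c(\theta,-\theta)=-b_2$, we obtain
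$$\mathcal P_{j,1}=-\omega_j\nabla\cdot\Omega''(\theta_j)\nabla B_j-\mu_j|B_j|^2B_j.$$
By (4), the terms with $n=\pm1$ cancel the leading part of $\varrho_{\pm j}$.

Finally, $\Delta(n\zeta_j)\ne0$ for $n=0,\pm2,\pm3$. So we may take
$$\Psi=Y+\varepsilon^2\Psi_2-\varepsilon^3\sum_{j=1}^\nu\ \sum_{n=0,\pm2,\pm3}\frac{\mathcal P_{j,n}E_j^n}{\Delta(n\zeta_j)}.\qquad∎$$

## 5. Uniform linear stability

A direct Gronwall estimate for the linearized equation loses a factor $e^{C/\varepsilon}$. The next proposition removes this loss.

**Proposition 4.** *Assume (H1)–(H3), and (S) or (L). Let $\mathcal H=\ell^2(\Gamma)$ or $H^k(\mathbb X)$, with $k\ge0$ an integer. The propagator $\vec r(t')\mapsto\vec r(t)$ of*
$$\ddot r+\Omega^2(D)r=2\mathcal F_2(Y,r)\tag{13}$$
*is bounded on $\mathcal H\times\mathcal H$, uniformly for small $\varepsilon$ and $0\le t'\le t\le T_0/\varepsilon^2$.*

*Proof.* Identify $\mathcal C$ with $\mathbb T_\Gamma\times\{\pm\}$. Functions on $\mathcal C$, such as $\lambda$ and $v$, then act on pairs $(w_+,w_-)$ as diagonal multipliers. Norms without a subscript are those of $L^2$ or $\ell^2$.

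For $j\in\mathcal N$, define the phases
$$\Phi_j^{\sigma'\sigma}(\xi)=\sigma\Omega(\xi)+\omega_j-\sigma'\Omega(\xi+\theta_j)=-\Phi_{-j}^{\sigma\sigma'}(\xi+\theta_j).\tag{14}$$
Let $\mathcal R_j^\rho$ be the set of $(\xi,\sigma)$ for which $|\Phi_j^{\sigma'\sigma}(\xi)|\le\rho$ or $|\Phi_{-j}^{\sigma'\sigma}(\xi)|\le\rho$ for some $\sigma'$. These compact sets decrease to $\mathcal R_j$ as $\rho\downarrow0$.

**Step 1: localization near chains.** Nothing in this step depends on the amplitudes or on $\varepsilon$.

Let $\zeta^n=(\xi^n,\sigma_n\Omega(\xi^n))$, $0\le n\le n_*$, be a $j$-chain. By (H2), there is a unit vector $\mathbf e$ such that all the numbers $\mathbf e\cdot(v(\zeta^n)-v_j)$ are nonzero. Let $\varsigma_n$ be their signs. If the chain is convective, choose $\mathbf e$ so that all $\varsigma_n=-1$.

For each $n$ and each $l\ne j$ with $v_j\notin[v_l,v(\zeta^n)]$, choose an affine function $L_{nl}$ with
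$$L_{nl}(v_l)<0,\qquad L_{nl}(v(\zeta^n))<0,\qquad L_{nl}(v_j)>1.$$

Take a smooth bump function $\chi\ge0$ equal to $1$ near $0$. Let $\chi_n$ equal $\chi(\xi-\xi^n)$ on the sheet $\sigma_n$, and $0$ on the other sheet. If the support of $\chi$ is small enough, then on $\operatorname{supp}\chi_n$:

1. $\varsigma_n\mathbf e\cdot(v-v_j)>\kappa$ for some $\kappa>0$, and $L_{nl}(v)<0$ whenever $L_{nl}$ is defined.
2. There is no point of $\mathcal R_l$, unless $\zeta^n\in\mathcal R_l$.
3. $\Phi_{\pm j}^{\sigma'\sigma_n}\ne0$, unless $0\le n\pm1\le n_*$ and $\sigma'=\sigma_{n\pm1}$.

Property 3 uses the maximality of the chain.

For each $j$, select finitely many $j$-chains whose sets $\{\chi_n>0\}$ cover $\mathcal R_j$. Then fix $\rho>0$ so small that these sets cover $\mathcal R_j^\rho$, that property 2 holds with "no point of $\mathcal R_l^\rho$", and that property 3 holds with $|\Phi|>\rho$.

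Choose $\pi_j\in C^\infty(\mathcal C;[0,1])$, equal to $1$ on $\mathcal R_j^\rho$ and supported in the union of the covering sets. Put
$$Z_j=\langle y_j\rangle^{-1}\pi_j(D).$$

**Step 2: removal of the nonresonant terms.** Set $u_\sigma=\frac12(\Omega^{1/2}(D)r-i\sigma\Omega^{-1/2}(D)\dot r)$. By (8) and (12), equation (13) becomes
$$\dot u=i\lambda(D)u+\varepsilon\sum_{j\in\mathcal N}A_j^\varepsilon E_j\,\mathsf b_j(D)u+O(\varepsilon^2)u,\qquad\mathsf b_j^{\sigma'\sigma}(\xi)=\frac{-i\sigma'c(\theta_j,\xi)}{\sqrt{\Omega(\xi)\Omega(\xi+\theta_j)}}.$$
Take a real even $h\in C_c^\infty(-\rho,\rho)$ equal to $1$ near $0$. Define, entry by entry, the smooth matrices
$$\tilde{\mathsf b}_j=h(\Phi_j)\mathsf b_j,\qquad\mathsf n_j=\frac{\mathsf b_j-\tilde{\mathsf b}_j}{i\Phi_j}.$$
The substitution $w=u-\varepsilon\sum_{j\in\mathcal N}A_j^\varepsilon E_j\mathsf n_j(D)u$ is $O(\varepsilon)$-close to the identity. Since $\partial_tA_j^\varepsilon=O(\varepsilon)$, it gives
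$$\partial_\tau w=\frac i\varepsilon\lambda(D)w+\sum_{j=1}^\nu\mathcal B_jw+O(\varepsilon)w,\qquad\mathcal B_j=\sum_\pm A_{\pm j}^\varepsilon E_{\pm j}\tilde{\mathsf b}_{\pm j}(D).\tag{15}$$

Gronwall's inequality controls (15) on any bounded $\tau$-interval. It therefore suffices to consider $\tau\ge\tau_1$, for a fixed $\tau_1\ge1$. Let $M$ be an $\varepsilon$-independent bound for all $\langle y_j\rangle^2|A_j^\varepsilon|$ on $\tau\ge\tau_1$. By (11) and (H3), $\langle y_j\rangle^2|A_j-B_j^+(y_j)|\to0$ uniformly as $\tau\to\infty$. So under (S) we can choose $\tau_1$ such that $M\le2\delta_0$.

By (14), the symbols in $\mathcal B_j$ have both their input and their output frequencies in $\mathcal R_j^\rho$. Hence (8) gives
$$\mathcal B_j=Z_j^*\mathcal K_jZ_j+O(\varepsilon),\qquad\mathcal K_j=\langle y_j\rangle^2\mathcal B_j,\qquad\|\mathcal K_j\|\le CM.\tag{16}$$
This constant $C$ depends only on the potentials and the pulses.

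For a selected $j$-chain, let $w^n=\chi(D-\xi^n)w_{\sigma_n}$, and put $w^{-1}=w^{n_*+1}=0$. Property 3 and (14) give
$$\chi(D-\xi^n)(\mathcal B_jw)_{\sigma_n}=\sum_\pm A_{\pm j}^\varepsilon E_{\pm j}\tilde{\mathsf b}_{\pm j}^{\sigma_n\sigma_{n\mp1}}(D)w^{n\mp1}+O(\varepsilon)w.\tag{17}$$
By (2) and (14), $\tilde{\mathsf b}_{-j}^{\sigma\sigma}(\xi+\theta_j)=-\overline{\tilde{\mathsf b}_j^{\sigma\sigma}(\xi)}$. So for a stable chain, the tridiagonal operator in (17) is skew-adjoint up to $O(\varepsilon)$.

**Step 3: a weighted energy for each chain.** Write $a\preceq b$ for $a\le b+C(\varepsilon+\tau^{-2})\|w\|^2$, where $C$ may depend on all fixed data but not on $\varepsilon$ or $\tau$.

For a selected $j$-chain $\mathfrak c$, define
$$g=\exp\big(\Lambda\arctan(\mathbf e\cdot y_j)\big),\qquad m_n=K-\varsigma_ng,$$
$$Q_{\mathfrak c}=\sum_n\langle\psi_nm_nw^n,w^n\rangle,\qquad \mathcal D_{\mathfrak c}=\sum_n\|g^{1/2}\langle y_j\rangle^{-1}w^n\|^2.$$
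The parameters are chosen as follows.

- Under (S), take $\Lambda=1$, $K=e^{\pi/2}$ and $\psi_n=1$.
- Under (L), $\Lambda$ will be large. Take $K=0$ for a convective chain, and $K=e^{\Lambda\pi/2}$ otherwise. Take $\psi_n=\prod_lH(L_{nl}(y/\tau))$, the product being over those $l$ for which $L_{nl}$ is defined. Here $H$ is smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$.

In every case $m_n\ge0$, and the weights are bounded with all derivatives for $\tau\ge1$. For some $c>0$ we have $\psi_n=1$ on $|y_j|\le c\tau$. Therefore
$$(1-\psi_n)\langle y_j\rangle^{-2}=O(\tau^{-2}).\tag{18}$$

By (8), the term $\frac i\varepsilon\lambda(D)w$ of (15) contributes
$$\sum_n\operatorname{Re}\big\langle\big(\partial_\tau(\psi_nm_n)+\nabla(\psi_nm_n)\cdot v(D)\big)w^n,w^n\big\rangle+O(\varepsilon)\|w\|^2$$
to $dQ_{\mathfrak c}/d\tau$. For a fixed vector $v$, we have
$$(\partial_\tau+v\cdot\nabla)m_n=-\Lambda g\,\langle\mathbf e\cdot y_j\rangle^{-2}\,\varsigma_n\mathbf e\cdot(v-v_j),$$
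$$(\partial_\tau+v\cdot\nabla)H(L_{nl}(y/\tau))=\tau^{-1}H'(L_{nl}(y/\tau))\big(L_{nl}(v)-L_{nl}(y/\tau)\big).$$
Note that $L_{nl}(y/\tau)\ge0$ wherever $H'\ne0$, and that $\langle\mathbf e\cdot y_j\rangle\le\langle y_j\rangle$. Property 1, (9) and (18) now show that
$$\text{the contribution of }\tfrac i\varepsilon\lambda(D)w\text{ to }\frac{dQ_{\mathfrak c}}{d\tau}\ \text{ is }\ \preceq-\kappa\Lambda\mathcal D_{\mathfrak c}.\tag{19}$$

The function $\pi_j$ is a smooth multiple of the sum of the $\chi_n$ over all selected $j$-chains. So (8) gives
$$\|Z_jw\|^2\preceq C_\Lambda\sum_{\mathfrak c}\mathcal D_{\mathfrak c},\tag{20}$$
where the sum is over these chains.

Write $Q_{\mathfrak c}=\langle S_{\mathfrak c}w,w\rangle$ with $S_{\mathfrak c}$ self-adjoint. By (8), $[S_{\mathfrak c},Z_l]=O(\varepsilon)$ for every $l$. Thus (16) yields
$$|\langle\mathcal B_lw,S_{\mathfrak c}w\rangle|+|\langle\mathcal B_lw,w\rangle|\preceq C_\Lambda M\|Z_lw\|^2.\tag{21}$$
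The constants $C_\Lambda$ in (20) and (21) do not depend on the amplitudes.

**Step 4: the total energy.** We construct a form $\mathcal E=\langle Sw,w\rangle\simeq\|w\|^2$, with $[S,Z_j]=O(\varepsilon)$, such that for some $c>0$,
$$\frac{d\mathcal E}{d\tau}+c\sum_j\|Z_jw\|^2\preceq0.\tag{22}$$

*Under (S)*, take $\mathcal E=\|w\|^2+\sum_{\mathfrak c}Q_{\mathfrak c}$, summed over all selected chains. By (19)–(21),
$$\frac{d\mathcal E}{d\tau}\preceq(-c_1+C_1M)\sum_j\|Z_jw\|^2,$$
where $c_1,C_1>0$ depend only on the potentials and the pulses. Setting $\delta_0=c_1/(4C_1)$ gives (22).

*Under (L)*, fix a selected $j$-chain, and consider first the contribution of $\mathcal B_j$ to $dQ_{\mathfrak c}/d\tau$. Use (17), and replace $\psi_n$ by $1$ using (18). The part containing $K$ is $O(\varepsilon)\|w\|^2$, because either $K=0$ or the chain is stable.

In the part containing $g$, commute $g^{1/2}\langle y_j\rangle^{-1}$ through $\tilde{\mathsf b}_{\pm j}(D)$. This part is then $\preceq C_0M\mathcal D_{\mathfrak c}$, with $C_0$ **independent of $\Lambda$**, because the same $g$ is used for every $n$. Fix $\Lambda$ with $\kappa\Lambda\ge C_0M+1$.

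Next let $l\ne j$, and suppose that $l\to j$ does not hold. For each $n$ there are two possibilities.

- If $\zeta^n\notin\mathcal R_l$, then $\chi_n(D)\mathcal B_l=O(\varepsilon)$ by property 2.
- If $\zeta^n\in\mathcal R_l$, then $L_{nl}$ is defined. So $\psi_n=0$ on $|y_l|\le c\tau$, and $\psi_nA_{\pm l}^\varepsilon=O(\tau^{-2})$.

In both cases the contribution of $\mathcal B_l$ is $\preceq0$. When $l\to j$, we use (21) instead.

By (19) and (20), a fixed positive multiple $Q_j$ of the sum of the $Q_{\mathfrak c}$ over the selected $j$-chains therefore satisfies
$$\frac{dQ_j}{d\tau}\preceq-\|Z_jw\|^2+C_2\sum_{l:\,l\to j}\|Z_lw\|^2.$$
Enlarging $C_2$, we also have $\frac d{d\tau}\|w\|^2\preceq C_2\sum_l\|Z_lw\|^2$. Since $\to$ has no cycle, we can define recursively
$$k_l=1+C_2+C_2\sum_{j:\,l\to j}k_j.$$
Then $\mathcal E=\|w\|^2+\sum_jk_jQ_j$ satisfies (22).

In both cases we now use $\int_{\tau_1}^{T_0/\varepsilon}(\varepsilon+\tau^{-2})\,d\tau\le T_0+1$. For every starting time $\tau'\ge0$, Gronwall's inequality gives
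$$\sup_{\tau'\le\tau\le T_0/\varepsilon}\|w\|^2+\sum_j\int_{\tau'}^{T_0/\varepsilon}\|Z_jw\|^2d\tau\le C\|w(\tau')\|^2.\tag{23}$$
This proves the proposition for $\ell^2$ and $L^2$.

**Step 5: derivatives.** Derivatives $\partial^\beta$ on $\mathbb X$ commute with multipliers. By (12), the derivatives of $A_j^\varepsilon E_j$ have the same form and decay as $A_j^\varepsilon E_j$. So, as in (16), for $|\beta|\le k$ the function $\partial^\beta w$ solves (15) with the additional source
$$\sum_j\sum_{|\beta'|<|\beta|}Z_j^*\,O(1)\,Z_j\partial^{\beta'}w+O_{L^2}(\varepsilon\|w\|_k).$$
Using $[S,Z_j]=O(\varepsilon)$ and Young's inequality, we get
$$\frac d{d\tau}\mathcal E(\partial^\beta w)+\frac c2\sum_j\|Z_j\partial^\beta w\|^2\le C\sum_j\sum_{|\beta'|<|\beta|}\|Z_j\partial^{\beta'}w\|^2+C(\varepsilon+\tau^{-2})\|w\|_k^2.$$
Multiply by $\delta^{|\beta|}$, with $\delta>0$ small and fixed, and sum over $|\beta|\le k$. The first term on the right is absorbed by the left side. Gronwall's inequality finishes the proof. ∎

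## 6. Proof of Theorem B

### 6.1. The nonlinear estimate

Let $U$ be the profile solution whose data are (5) without $\vec p$. Put $R=U-\Psi$ and $N_k(t)=\varepsilon^{-2}\|\vec R(t)\|_k$. Then $N_s(0)\le C$, and
$$\ddot R+\Omega^2(D)R=2\mathcal F_2(Y,R)+\mathcal F_2(R,R)+f.$$
The term $f$ consists of $2\mathcal F_2(\Psi-Y,R)$, the difference of the terms of order at least three, and $-\operatorname{Res}\Psi$. As long as $\|R\|_s\le\varepsilon$, we have for $k=s-1$ and $k=s$,
$$\|f\|_k\le C\varepsilon^2\|R\|_k+\|\operatorname{Res}\Psi\|_k,\qquad\|\mathcal F_2(R,R)\|_s\le C\|R\|_{s-1}\|R\|_s.\tag{24}$$
Lemma 3, Proposition 4 and Duhamel's formula give
$$N_s(t)\le C_3+C_3\varepsilon^2\int_0^t(1+N_{s-1})N_s\,dt'.\tag{25}$$
Since $N_{s-1}\le N_s$, a continuity argument yields $N_s\le2C_3$ on $[0,T_1/\varepsilon^2]$, for some $T_1>0$ independent of $\varepsilon$. By (7), $U|_\Gamma$ satisfies (6).

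Now let $r=x-U|_\Gamma$, so that $\vec r(0)=\vec p$. Since $\|U|_\Gamma-Y\|_{\ell^\infty}\le C\varepsilon^2$, the function $r$ solves (13) with a source of $\ell^2$ norm at most $C(\varepsilon^2+\|r\|_{\ell^2})\|r\|_{\ell^2}$.

As long as $\|r\|_{\ell^2}\le\varepsilon^2$, Proposition 4 and Gronwall's inequality give $\|\vec r\|_{\ell^2}\le C\|\vec p\|_{\ell^2}$. For small $\eta_0$ this closes on the whole interval on which $U$ has been controlled, and (6) follows.

### 6.2. The full interval under (N)

It remains to bound $N_s$ up to time $T_0/\varepsilon^2$. Fix $L$, and suppose that $N_s\le L$ on $[0,t_*]\subset[0,T_0/\varepsilon^2]$. Let $R^\sharp$ solve (13) with zero data and additional source $\mathcal F_2(R,R)$.

**Claim.** *For fixed $L$, we have $\sup_{[0,t_*]}\|\vec R^\sharp\|_0=o(\varepsilon^2)$, uniformly in $t_*$ and the data.*

Assume the claim. Proposition 4 gives $\|\vec R^\sharp\|_s\le CL^2\varepsilon^2$, so interpolation yields $\|\vec R^\sharp\|_{s-1}=o(\varepsilon^2)$. By (24),
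$$N_{s-1}(t)\le C+o(1)+C\varepsilon^2\int_0^tN_{s-1}\,dt',$$
with $C$ independent of $L$. For $\varepsilon\le\varepsilon_0(L)$, this bounds $N_{s-1}$ independently of $L$. Then (25) gives $N_s\le C_4$, with $C_4$ independent of $L$. Taking $L=2C_4$, a continuity argument reaches $t_*=T_0/\varepsilon^2$.

*Proof of the claim.* Constants may now depend on $L$. Let $\tau_*=\varepsilon t_*$, and let $w$ be the variable of Step 2 associated with $\varepsilon^{-2}\vec R$. It is bounded in $H^s$. It solves (15) with a source of $L^2$ norm $O(\varepsilon+\langle\tau\rangle^{-2})$, whose integral over $[0,\tau_*]$ is bounded.

By (23), Duhamel's formula and Minkowski's inequality, $\int_0^{\tau_*}\|Z_jw\|^2d\tau\le C$. By (16), the function $(\partial_\tau-\frac i\varepsilon\lambda(D))w$ is therefore bounded in both $L^2_\tau L^2$ and $L^\infty_\tau L^2$.

Expand $w_\sigma=\sum_\zeta W_\zeta(\tau,y)E_\zeta$, where $\zeta=(\theta,\sigma\Omega(\theta))$ and $\theta\in G$. Taylor expansion of $\lambda(D)$ and the Cauchy–Schwarz inequality give
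$$(\partial_\tau+v(\zeta)\cdot\nabla)W_\zeta=F_\zeta,\qquad\|F_\zeta\|_{L^2}\le C,\qquad\int_0^{\tau_*}\|F_\zeta\|_{L^2}\,d\tau\le C\varepsilon^{-1/2}.\tag{26}$$

Let $\delta>0$. By the $H^s$ bound, the modes of $R$ outside a fixed finite subset of $G$ have total $L^2$ norm at most $\delta\varepsilon^2$. So, up to an $L^2$ error $\varepsilon^4(C\delta+C_\delta\varepsilon)$, the source $\mathcal F_2(R,R)$ is a fixed finite linear combination of terms
$$\varepsilon^4W_\zeta W_{\zeta'}E_{\zeta+\zeta'}.$$
The error contributes at most $\varepsilon^2(C\delta+C_\delta\varepsilon)$ to $\vec R^\sharp$. By (N), each of the remaining terms falls under one of two cases.

*Case 1: $\zeta+\zeta'\notin\mathcal C$.* Let $\lambda_*$ be the frequency of $\zeta+\zeta'$, and put
$$q=\varepsilon^4W_\zeta W_{\zeta'}E_{\zeta+\zeta'}/\Delta(\zeta+\zeta').$$
By (26), $\partial_\tau(W_\zeta W_{\zeta'})$ is bounded in $L^2$. Hence $(q,i\lambda_*q)$ solves the first-order form of (13) with the given source, up to $O(\varepsilon^5)$ in $L^2$. By Proposition 4, this term contributes $O(\varepsilon^3)$.

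*Case 2: $v=v(\zeta)$ differs from $v'=v(\zeta')$.* The Sobolev trace inequality on lines gives
$$\iint|\varphi(y-v\tau)\,\varphi'(y-v'\tau)|^2\,dy\,d\tau\le C\|\varphi\|_{L^2}^2\|\varphi'\|_{H^s}^2 .$$
Divide $[0,\tau_*]$ into $O(1/(\varepsilon\ell))$ intervals of length at most $\ell=\varepsilon^{-1/3}$. On each interval, compare $W_\zeta$ and $W_{\zeta'}$ with the freely transported functions having the same values at the left endpoint. All these functions are uniformly bounded, so (26) gives
$$\int_0^{\tau_*}\|W_\zeta W_{\zeta'}\|_{L^2}\,d\tau\le C\Big(\frac{\ell^{1/2}}{\varepsilon\ell}+\ell\,\varepsilon^{-1/2}\Big)\le C\varepsilon^{-5/6}.$$
This term contributes $O(\varepsilon^{3-5/6})=o(\varepsilon^2)$.

Letting first $\varepsilon\to0$ and then $\delta\to0$ proves the claim, and with it Theorem B. ∎

**Proof of the Corollary.** By (12) and the definition of $A_j^\varepsilon$, we have $\|\vec Y-\vec X_1\|_s\le C\varepsilon^3(1+t)$. With (7), this gives the upper bound. At $t=T/\varepsilon^2$, and for bounded $y_j$,
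$$\vec Y-\vec X_1=2\varepsilon\operatorname{Re}\big[(B_j(T,y_j)-B_j^+(y_j))\,(1,i\omega_j)E_j\big]+o(\varepsilon).$$
Together with (6), this gives the lower bound. ∎

## 7. Proof of Theorem C

The hypotheses imply $\omega',\omega''>0$, and that $v_1$ lies strictly between $v(\zeta')$ and $v(\zeta'')$. After relabelling, $\varkappa'=v(\zeta')-v_1$ and $\varkappa''=v_1-v(\zeta'')$ are positive. Put $c=c(\theta',\theta'')$ and $z=y_1$, so that $A_1=a\operatorname{sech}z$.

Insert $P'E_{\zeta'}+P''E_{\zeta''}+\text{c.c.}$ into $\ddot r+\Omega^2(D)r=2\mathcal F_2(X_1,r)$. By (2), the resonant terms of order $\varepsilon$ cancel if, in the variables $(\tau,z)$,
$$(\partial_\tau+\varkappa'\partial_z)P'=-\frac{i\bar c}{\omega'}A_1\overline{P''},\qquad(\partial_\tau-\varkappa''\partial_z)\overline{P''}=\frac{ic}{\omega''}A_1P'.$$
Set
$$n=\frac{a|c|}{\sqrt{\omega'\omega''\varkappa'\varkappa''}}>\frac12,\qquad\kappa=\frac{2n-1}{1/\varkappa'+1/\varkappa''}>0.$$
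Using $1\mp\tanh z=e^{\mp z}\operatorname{sech}z$, one checks that
$$P'=e^{\kappa\tau+(n-\kappa/\varkappa')z}\operatorname{sech}^nz,\qquad\overline{P''}=\frac{in\varkappa'\omega'}{\bar c\,a}\,e^{-z}P'$$
is a solution. Both functions decay exponentially in $z$, since $\kappa/\varkappa'$ and $\kappa/\varkappa''$ lie in $(0,2n)$.

By maximality of the chain, $\zeta'+\zeta_1$ and $\zeta''+\zeta_1$ are not in $\mathcal C$. Correctors of size $\varepsilon$ therefore remove the other terms of order $\varepsilon$. We obtain an approximate solution $\tilde r$ whose residual is $O(\varepsilon^{3/2})$ in $\ell^2$ on bounded $\tau$-intervals.

Let $x^0$ and $x^1$ have data $\vec X_1(0)$ and $\vec X_1(0)+\varepsilon^2\vec{\tilde r}(0)$. Both are of the form (5) with $\vec p=0$. Suppose that both satisfy (6) on $[0,t_\varepsilon]$. Then $r=\varepsilon^{-2}(x^1-x^0)$ satisfies $\varepsilon^{1/2}\|\vec r\|_{\ell^2}\le2C$.

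Fix $\tau$. On $[0,\tau/\varepsilon]$, both $x^0$ and $x^1$ are within $O(\varepsilon^2)$ of $X_1$ in $\ell^\infty$. So $r$ solves the linear equation above up to a term $O(\varepsilon^2)r$. Gronwall's inequality gives $\|\vec r-\vec{\tilde r}\|_{\ell^2}\le C_\tau\varepsilon^{1/2}$ there.

Since $\theta'\ne\theta''$, the two wave packets are asymptotically orthogonal in the energy norm. Hence
$$2C\ge\liminf_{\varepsilon\to0}\varepsilon^{1/2}\|\vec{\tilde r}(\tau/\varepsilon)\|_{\ell^2}\ge c'e^{\kappa\tau},$$
with $c'>0$ independent of $\tau$. This is false for large $\tau$. ∎

## 8. Proof of Proposition D

### Part (i)

Without relations, $A_j(\tau,y)=A_j(0,y_j)$, and (H3) is clear.

In general, let $m=2d+2$ and use the norm $\max_j\sup_{\tau,y}\langle y_j\rangle^m|A_j|$. For each term of (3), inequality (10) gives
$$\langle y_j\rangle^m\langle y_p\rangle^{-m}\langle y_q\rangle^{-m}\le C(\langle y_p\rangle^{-m}+\langle y_q\rangle^{-m}).$$
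The right side has uniformly bounded integrals along the lines $y_j=\text{const}$, because $v_j\ne v_p,v_q$. So the Duhamel term of (3) is a bounded bilinear map in this norm. The contraction principle gives a global solution for small data, depending smoothly on the data.

Translation of Schwartz data is smooth in the weighted norm, and (3) commutes with translations. This bounds all $y$-derivatives and proves (H3). Any finite number of these bounds is small when the data are small in the Schwartz topology. The weighted energy estimates for (4) then give existence on $[0,T_0]$, and (S).

### Part (ii): the resonance conditions

Take $\Gamma=\mathbb Z$ with nearest-neighbour interaction, $a_{1,\pm1}=-\frac12$ and $b_1=f+1$. Then $\Omega^2(\xi)=f+\cos\xi$. The anharmonic terms are arbitrary. Up to signs and order, all triads in $\mathcal C$ are given by the zeros of
$$J(k,k')=\Omega(\pi+k)+\Omega(\pi+k')-\Omega(k+k').$$

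For $f=5/3$ we have $\max\Omega=2\omega_*$, where $\omega_*=\min\Omega$. So $J\ge0$, and $J$ vanishes only at the origin. There $\partial_fJ>0$, and the quadratic part of $J$ is $(3k^2+2kk'+3k'^2)/(8\omega_*)$.

For small $h>0$, the implicit function theorem gives $f=5/3+O(h^2)$ with $J(h,2h)=0$. All zeros of $J$ are then $O(h)$, and
$$8\omega_*h^{-2}J(hk,hk')\to3k^2+2kk'+3k'^2-19\quad\text{in }C^2_{\rm loc}\text{ as }h\to0.\tag{27}$$
In units of $h/(4\omega_*)$, the velocities of the triad $(hk,hk')$ tend to $-2k$, $-2k'$ and $k+k'$.

Choose $\theta_1=\pi+h$, $\theta_2=\pi+2h$ and $\theta_3=3h$. The lines $k=1$, $k=2$ and $k+k'=3$ meet the limiting ellipse transversally. So, for small $h$, exactly three triads contain a pulse. Their limits are:

| $(k,k')$ | pulses contained | velocities |
|---|---|---|
| $(1,2)$ | $1,2,3$ | $-2,\ -4,\ 3$ |
| $(1,-8/3)$ | $1$ | $-2,\ 16/3,\ -5/3$ |
| $(2,-7/3)$ | $2$ | $-4,\ 14/3,\ -1/3$ |

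Also $3\omega_j>\max\Omega$. This proves (H1) and (H2).

All 1-chains and 2-chains are stable. The 3-chains are $\{-\zeta_1,\zeta_2\}$ and $\{-\zeta_2,\zeta_1\}$. They are not stable, but they are convective, since $3\notin[-4,-2]$. For $l\ne j$, the set $\mathcal R_l\cap\mathcal R_j$ consists of plus and minus the third pulse. So the only arrows are $2\to1$ and $3\to1$, and (L) holds.

Now take $h=\pi/n$ with $n$ a large integer. Then $G=h\mathbb Z/2\pi\mathbb Z$, and by (27) the triads over $G$ correspond to integer points of the ellipse. Two of the limiting velocities agree only if $k=k'$, $k'=-3k$ or $k=-3k'$. This would make $19$ a multiple of $8$ or of $24$. So (N) holds.

### Part (ii): (H3) for large data

Put $z=y_1$ and $u_j=\sqrt{\omega_j}A_j$. In the variables $(\tau,z)$, system (3) reads
$$\partial_\tau u_1=-i\bar c_0\bar u_2u_3,\quad(\partial_\tau-\varkappa_2\partial_z)u_2=-i\bar c_0\bar u_1u_3,\quad(\partial_\tau+\varkappa_3\partial_z)u_3=-ic_0u_1u_2,$$
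with a constant $c_0$ and $\varkappa_2,\varkappa_3>0$.

Let the data be supported in $I=[-z_0,z_0]$. By Picard iteration, $u_1$ stays supported in $I$, $u_2$ in $\{z\le z_0\}$, and $u_3$ in $\{z\ge-z_0\}$. So all three right sides are supported in $I$.

The quantities $\|u_1\|_{L^2}^2+\|u_3\|_{L^2}^2$ and $\|u_2\|_{L^2}^2+\|u_3\|_{L^2}^2$ are conserved. Moreover,
$$\partial_\tau(|u_1|^2+|u_3|^2)+\varkappa_3\partial_z|u_3|^2=0,\qquad\partial_\tau(|u_1|^2-|u_2|^2)+\varkappa_2\partial_z|u_2|^2=0.$$
Integrating over half-lines bounds $\int(|u_2|^2+|u_3|^2)\,d\tau$ uniformly in $z$. Hence $u_1$ is uniformly bounded. Then $\mathbf u=(u_2,u_3)$ solves a linear system with bounded coefficients, so the solution is global and smooth.

Consider
$$Q=\int_I\Big((K+e^{\Lambda z})|u_2|^2+(K-e^{\Lambda z})|u_3|^2\Big)dz,\qquad K=2e^{\Lambda z_0}.$$
There is no inflow into $I$, and the coupling terms containing $K$ cancel. So, for large $\Lambda$,
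$$\frac{dQ}{d\tau}\le\int_Ie^{\Lambda z}\big(-\Lambda\varkappa_2|u_2|^2-\Lambda\varkappa_3|u_3|^2+C|u_2u_3|\big)dz\le-cQ.$$
Thus $\mathbf u$ decays exponentially in $L^2(I)$. For large $\tau$, integrating successively along the two families of characteristics bounds $|\mathbf u(\tau,z)|$, $z\in I$, by $C\int_{\tau-C}^\tau\int_I|\mathbf u|$. So $\mathbf u$ also decays exponentially in $L^\infty(I)$.

Suppose that $\mathbf u$ decays exponentially in $H^{n-1}(I)$. Then $\partial_z^n\mathbf u$ solves the same linear system, with no inflow, and with a source of $L^2$ norm at most $Ce^{-c\tau}\|u_1\|_{H^n}$. Also
$$\frac d{d\tau}\|u_1\|_{H^n}\le Ce^{-c\tau}\|\mathbf u\|_{H^n(I)}.$$
Gronwall's inequality bounds both $H^n$ norms. The estimate for $Q$, applied to $\partial_z^n\mathbf u$, then gives exponential decay in $H^n(I)$.

By induction, the right sides decay exponentially in every $C^n$. Since they are supported in $I$, integration along characteristics gives $|\partial_y^nA_j|\le C_ne^{-c_n|y_j|}$. This proves (H3). Finally, $\mu_j$ is real and the one-dimensional cubic NLS equation is globally well posed in $H^\infty$. So every $T_0$ is allowed.

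### Part (iii)

Choose $f$ so that $J(-h,2h)=0$, and take the single pulse $\theta_1=h$. As above, for small $h$ it lies in exactly one triad, and (H1) and (H2) hold. Its limiting velocity $1$ lies strictly between those of its partners, $2$ and $-4$. If $b_2\ne0$, then $\operatorname{Re}c(\theta',\theta'')=-b_2\ne0$. So Theorem C applies for large $a$. ∎
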